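# A short proof of Itô's formula for the squared norm in an intersection of Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gyöngy–Šiška Itô formula in its full generality: an intersection of Banach spaces that need not be reflexive, a càdlàg martingale, and an arbitrary adapted increasing integrator. We approximate the process by solutions of a linear relaxation equation. One estimate, obtained from the Hilbert-space product rule, gives the càdlàg version, the jump correction and the formula together. No partitions of time are used. The same proof allows the martingale to be replaced by a Hilbert-space semimartingale.

## 1. Introduction

### The theorem

Let $V_1,\dots,V_m$ be real Banach spaces. Suppose that the Banach space $V=V_1\cap\dots\cap V_m$, with norm $\sum_i\|\cdot\|_{V_i}$, is separable and is continuously and densely embedded in a Hilbert space $H$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$, and $\langle\cdot,\cdot\rangle$ for duality pairings. As usual, $V\hookrightarrow H\equiv H^*\hookrightarrow V^*$. Throughout, $\int_0^t$ means $\int_{(0,t]}$.

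On a filtered probability space satisfying the usual conditions, we are given:

- a nondecreasing adapted càdlàg real process $A$ with $A(0)=0$;
- an $H$-valued càdlàg locally square integrable martingale $h$, with quadratic variation $[h]$, where $[h]_0=0$;
- a progressively measurable $V$-valued process $v$;
- $V_i^*$-valued processes $v_i^*$ such that $\langle v_i^*,\varphi\rangle$ is progressively measurable for each $\varphi\in V$.

Let $p_i\in[1,\infty)$ and $q_i\in(1,\infty]$ be conjugate exponents. Assume that $\|v_i^*\|_{V_i^*}\le\eta_i$ holds $dA\times\mathbb P$-a.e. for some progressively measurable $\eta_i$, and that almost surely, for all $i$ and $T$,

$$
\int_0^T\|v\|_{V_i}^{p_i}\,dA<\infty,\qquad \|\eta_i\|_{L^{q_i}((0,T],dA)}<\infty. \tag{1}
$$

Put $v^*=\sum_i v_i^*$, regarded as a $V^*$-valued process.

**Theorem** (Gyöngy and Šiška [6, Theorem 2.1]). *Let $\tau$ be a stopping time. Suppose that for each $\varphi\in V$,*

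$$
(v(t),\varphi)=\int_0^t\langle v^*,\varphi\rangle\,dA+(h(t),\varphi) \tag{2}
$$

*for $dA\times\mathbb P$-almost all $(t,\omega)$ with $0<t<\tau(\omega)$. Then there are an adapted càdlàg $H$-valued process $\tilde v$ and an event $\tilde\Omega$ of probability one with the following properties.*

*(i) $\tilde v=v$ for $dA\times\mathbb P$-almost all $(t,\omega)$ with $0<t<\tau(\omega)$.*

*(ii) On $\tilde\Omega$, equation (2) holds with $\tilde v$ in place of $v$ for all $t\in[0,\tau)$ and all $\varphi\in V$.*

*(iii) On $\tilde\Omega$, for all $t\in[0,\tau)$, we have $v^*(t)\in H$ whenever $\Delta A(t)>0$, and*

$$
|\tilde v(t)|^2=|h(0)|^2+2\int_0^t\langle v^*,v\rangle\,dA+2\int_0^t(\tilde v(s-),dh(s))-\int_0^t|v^*|^2\Delta A\,dA+[h]_t. \tag{3}
$$

### Earlier proofs

For $A(t)=t$ and continuous martingales, the formula goes back to Pardoux [12], whose proof is tied to his existence theory for SPDEs. Krylov and Rozovskii [9] gave an independent proof by time discretisation. Gyöngy and Krylov [4] extended that method to càdlàg $h$ and general $A$ when $m=1$. Gyöngy and Šiška [6] adapted it to general $m$. To our knowledge, theirs is the only previous proof of the full theorem.

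The simplest known proof of a result of this type is Krylov's [7], which requires $V$ to be a Hilbert space. It regularises in space with a resolvent, and this approach is developed further in [1, 5]. Krylov remarks in [7] that there is most likely no simple proof for general Banach spaces. He remarks in [8] that smoothing in time, the usual deterministic method, is of no help in the stochastic setting. Recently Cotter and Gyöngy [3] gave a version for reflexive $V$ with an additional $H$-valued drift.

### What is new

The theorem above is known. Our contribution is its proof, together with the extension to semimartingales in Section 5.

We smooth only the drift, and we compare two approximations of $v$:

$$
dy_\mu=\mu(v-y_\mu)\,dA+dh,\qquad du=\lambda(v-u)\,dA+d(\Pi h).
$$

Here $\Pi$ projects onto a finite-dimensional subspace of $V$. The process $y_\mu$ need not take values in $V$, but its drift is bounded, uniformly in $\mu$, in the dual of $\bigcap_iL^{p_i}(dA;V_i)$. We have no such bound for the drift of $u$, but $u$ is close to $v$ in $\bigcap_iL^{p_i}(dA;V_i)$. When $\mu\ge\lambda$, these two properties suffice to estimate $|y_\mu-u|^2$. It follows that $(y_\mu)$ is Cauchy in probability, uniformly on bounded time intervals.

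This single estimate replaces the following parts of [4, 6]:

- the time change and the selection of random partitions;
- the a priori moment bound for the supremum of $|v|^2$;
- the construction of a weakly càdlàg version by weak compactness;
- the upper and lower bounds for the discrete quadratic variation of the drift;
- the passage from partition points to all times, and from weak to strong path regularity.

There is also no need to reduce to bounded $A$, $v$ or $v_i^*$.

The ingredients are classical. Exponential averaging in time is a standard tool for deterministic parabolic equations; see Landes [10]. The algebra in (12) below is familiar from the proof that Yosida approximations are Cauchy; see Brezis [2]. Finite-dimensional projections of $h$ are already used in [6]. The plan of obtaining $\tilde v$ as a uniform limit of $H$-valued semimartingales is that of [7].

## 2. Standard facts in Hilbert space

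We use three textbook facts about stochastic integration in a separable Hilbert space; see Métivier [11]. None of them involves $V$. Let $M$ be an $H$-valued càdlàg locally square integrable martingale, and write $X_-(s)=X(s-)$.

**Product rule.** Let $X=M+B$, where $B=\int_0^\cdot f\,dA$ and $f$ is $H$-valued, progressively measurable and pathwise locally $dA$-integrable. Then

$$
|X(t)|^2+\int_0^t|f|^2\Delta A\,dA=|M(0)|^2+2\int_0^t(f,X)\,dA+2\int_0^t(X_-,dM)+[M]_t. \tag{4}
$$

This is the identity $|X|^2=|X(0)|^2+2\int(X_-,dX)+[X]$, rearranged using $[X]=[M]+2\sum(\Delta X,\Delta B)-\sum|\Delta B|^2$.

**The $L^2$ bound.** If $M-M(0)$ is a square integrable martingale and $\xi$ is predictable with $|\xi|\le1$, then

$$
\mathbb E\Big(\int_0^T(\xi,dM)\Big)^2\le\mathbb E[M]_T=\mathbb E|M(T)-M(0)|^2. \tag{5}
$$

**Continuity.** If adapted càdlàg processes $X_n$ converge to $X$ uniformly on bounded intervals in probability, then $\int((X_n)_-,dM)\to\int(X_-,dM)$ in the same sense.

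The $L^2$ bound has the following consequence.

**Lemma 1.** *Given $T,\delta>0$, there is an orthogonal projection $\Pi$ of $H$ onto a finite-dimensional subspace of $V$ such that $M=h-\Pi h$ satisfies*

$$
\mathbb P\Big(|M(0)|^2+[M]_T+2\int_0^T(\xi,dM)\ge\delta\Big)\le\delta
$$

*for every predictable $H$-valued $\xi$ with $|\xi|\le1$.*

*Proof.* Since $V$ is separable and dense in $H$, there are such projections $\Pi_n$ converging strongly to the identity. Put $M_n=h-\Pi_nh$, so that $M_n(0)\to0$ pointwise. Choose a stopping time $\rho$ such that $\mathbb P(\rho<T)\le\delta/2$ and $h(\cdot\wedge\rho)-h(0)$ is a square integrable martingale. By (5) and dominated convergence,

$$
\sup_\xi\,\mathbb E\Big(\int_0^{T\wedge\rho}(\xi,dM_n)\Big)^2\le\mathbb E[M_n]_{T\wedge\rho}=\mathbb E\big|(I-\Pi_n)(h(T\wedge\rho)-h(0))\big|^2\to0.
$$

By Markov's inequality, $\Pi=\Pi_n$ works for large $n$. ∎

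## 3. Exponential averages with respect to $dA$

This section is deterministic. Fix a path of $A$ and $T>0$. For a Banach space $Y$, write $L^p(Y)$ for the Bochner space $L^p((0,T],dA;Y)$.

For $\lambda>0$ let

$$
\mathcal E(t)=e^{\lambda A(t)}\prod_{s\le t}(1+\lambda\Delta A(s))e^{-\lambda\Delta A(s)}
$$

be the Stieltjes exponential. It is nondecreasing, with $\mathcal E(0)=1$ and $d\mathcal E=\lambda\mathcal E_-\,dA$. Integration by parts in $\mathcal E\cdot\mathcal E^{-1}=1$ gives $d(\mathcal E^{-1})=-\lambda\mathcal E^{-1}dA$.

For $0<s\le t$ put $K(t,s)=\mathcal E(s-)/\mathcal E(t)\in(0,1]$. Integrating the two differential identities over $[s,t]$ gives

$$
\lambda\int_{[s,t]}K(t,r)\,dA(r)=1-K(t,s)=\lambda\int_{[s,t]}K(r,s)\,dA(r). \tag{6}
$$

When $A(t)=t$, the kernel is simply $e^{-\lambda(t-s)}$.

For $f\in L^1(Y)$ define $Jf(t)=\int_0^tf\,dA$ and

$$
R_\lambda f(t)=\lambda\int_0^tK(t,s)f(s)\,dA(s),\qquad S_\lambda f(s)=\lambda\int_{[s,T]}K(t,s)f(t)\,dA(t).
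$$

**Lemma 2.**

*(a) For $f\in L^1(Y)$, at every point of $[0,T]$,*

$$
\lambda J(f-R_\lambda f)=R_\lambda f=\lambda(Jf-R_\lambda Jf).
$$

*(b) For $1\le p<\infty$, the operators $R_\lambda$ and $S_\lambda$ are contractions on $L^p(Y)$, and both converge strongly to the identity as $\lambda\to\infty$.*

*Proof.* (a) By Fubini's theorem and (6), both $JR_\lambda f(t)$ and $R_\lambda Jf(t)$ equal

$$
\int_0^t(1-K(t,s))f(s)\,dA(s)=Jf(t)-\lambda^{-1}R_\lambda f(t).
$$

(b) By (6), the kernel $\lambda K$ has $dA$-integral at most $1$ in each variable. Jensen's inequality and Fubini's theorem therefore show that both operators are contractions. For $x\in Y$, (6) also gives

$$
(I-R_\lambda)(\mathbf 1_{[s,T]}x)=K(\cdot,s)\mathbf 1_{[s,T]}x,\qquad (I-S_\lambda)(\mathbf 1_{(0,t]}x)=K(t,\cdot)\mathbf 1_{(0,t]}x.
$$

Since $K^p\le K$, both right-hand sides have $L^p(Y)$-norm at most $\lambda^{-1/p}\|x\|_Y$. Each of the families $\{\mathbf 1_{[s,T]}x\}$ and $\{\mathbf 1_{(0,t]}x\}$ spans a dense subspace of $L^p(Y)$, so strong convergence follows. ∎

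Let $\mathcal V$ be the space of measurable functions $w:(0,T]\to V$ with

$$
\|w\|_{\mathcal V}:=\sum_{i=1}^m\|w\|_{L^{p_i}(V_i)}<\infty.
$$

Since $A(T)<\infty$, we have $\mathcal V\subset L^1(V)\subset L^1(H)$. Bochner integrals commute with the embeddings of $V$ into $V_i$ and $H$. Applying Lemma 2(b) in each $V_i$ shows that

$$
R_\lambda\text{ and }S_\lambda\text{ are contractions on }\mathcal V\text{ and converge strongly to the identity.} \tag{7}
$$

## 4. Proof of the theorem

We may assume that $\tau=\infty$. Indeed, replace $A$ by $\int_0^\cdot\mathbf 1_{\{s<\tau\}}\,dA(s)$. This changes nothing on $[0,\tau)$, and the new measure is carried by $(0,\tau)$.

Both sides of (2) are continuous in $\varphi\in V$, and $V$ is separable. After setting $A=0$ on a null event, we may therefore assume the following for every $\omega$: condition (1) holds, and outside a $dA$-null set of times, $\|v_i^*\|_{V_i^*}\le\eta_i$ and (2) holds for all $\varphi$ simultaneously.

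In Steps 1 and 2 we fix $T$. For every $\omega$ we have $v\in\mathcal V$. Put $C=\max_i\|\eta_i\|_{L^{q_i}((0,T],dA)}$, a finite random variable. Hölder's inequality gives

$$
\int_0^T|\langle v^*,w\rangle|\,dA\le C\|w\|_{\mathcal V}\qquad(w\in\mathcal V). \tag{8}
$$

### Step 1. The approximations and their drifts

For $\mu>0$ define the $H$-valued processes

$$
y_\mu=h+R_\mu(v-h),\qquad f_\mu=\mu(v-y_\mu).
$$

The formula for $R_\mu$ shows that $y_\mu$ is adapted and càdlàg. It does not depend on $T$, so it is defined on $[0,\infty)$. By the first identity in Lemma 2(a),

$$
y_\mu(t)=h(t)+\int_0^tf_\mu\,dA.
$$

We claim that for every $\omega$ and every $w\in\mathcal V$, the function $(f_\mu,w)$ is $dA$-integrable, and

$$
\Big|\int_0^T(f_\mu,w)\,dA\Big|\le C\|w\|_{\mathcal V},\qquad \lim_{\mu\to\infty}\int_0^T(f_\mu,w)\,dA=\int_0^T\langle v^*,w\rangle\,dA. \tag{9}
$$

Equation (2) says that $(v-h,\varphi)=J\langle v^*,\varphi\rangle$. Since $f_\mu=\mu(I-R_\mu)(v-h)$, the second identity in Lemma 2(a) gives, for $dA$-almost every $t$ and all $\varphi\in V$,

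$$
(f_\mu(t),\varphi)=\mu\int_0^tK(t,s)\langle v^*(s),\varphi\rangle\,dA(s),
$$

where $K$ is the kernel with parameter $\mu$. Take $\varphi=w(t)$ and integrate in $t$. The integrand is dominated by $\mu\sum_i\eta_i(s)\|w(t)\|_{V_i}$, which is $dA\otimes dA$-integrable. Fubini's theorem yields

$$
\int_0^T(f_\mu,w)\,dA=\int_0^T\langle v^*,S_\mu w\rangle\,dA.
$$

Now (9) follows from (7) and (8).

We also record the identity

$$
(f_\mu,y_\mu)=(f_\mu,v)-\mu|v-y_\mu|^2. \tag{10}
$$

Each path of $y_\mu$ is bounded on $[0,T]$, so (10) shows in particular that $|v-y_\mu|^2$ is $dA$-integrable there.

### Step 2. The estimate

Fix $\varepsilon\in(0,1)$. Take $\Pi$ and $M=h-\Pi h$ from Lemma 1 with $\delta=\varepsilon/2$. Define

$$
u=\Pi h+R_\lambda(v-\Pi h),\qquad g=\lambda(v-u).
$$

As in Step 1, $u$ is adapted and càdlàg, and $u=\Pi h+\int_0^\cdot g\,dA$.

The paths of $\Pi h$ are càdlàg in a finite-dimensional subspace of $V$, so they belong to $\mathcal V$. By (7), $v-u=(I-R_\lambda)(v-\Pi h)$ tends to $0$ in $\mathcal V$ for every $\omega$ as $\lambda\to\infty$. Fix a nonrandom $\lambda$ so large that

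$$
\mathbb P\big(4C\|v-u\|_{\mathcal V}\ge\varepsilon/2\big)\le\varepsilon/2. \tag{11}
$$

For $\mu\ge\lambda$ consider the adapted càdlàg process

$$
Z_\mu(t)=|y_\mu(t)-u(t)|^2+\int_0^t|f_\mu-g|^2\Delta A\,dA+2\mu\int_0^t|v-y_\mu|^2\,dA.
$$

**Claim.** *For every $\mu\ge\lambda$, we have $\mathbb P\big(\sup_{t\le T}Z_\mu(t)>\varepsilon\big)\le\varepsilon$.*

Put $X=y_\mu-u=M+\int_0^\cdot(f_\mu-g)\,dA$. With $a=v-y_\mu$ and $b=v-u$, we have

$$
\begin{aligned}
(f_\mu-g,X)&=(\mu a-\lambda b,\;b-a)\\
&=(\mu+\lambda)(a,b)-\mu|a|^2-\lambda|b|^2\\
&\le\Big(1+\frac\lambda\mu\Big)(f_\mu,v-u)-\mu|v-y_\mu|^2.
\end{aligned} \tag{12}
$$

Insert this into the product rule (4) for $X$. Use $1+\lambda/\mu\le2$ and the bound in (9) with $w=\mathbf 1_{(0,t]}(v-u)$. Almost surely, for all $t\le T$, we obtain

$$
Z_\mu(t)\le4C\|v-u\|_{\mathcal V}+|M(0)|^2+[M]_T+2\int_0^t(X_-,dM). \tag{13}
$$

Let $\sigma=T\wedge\inf\{t\in[0,T]:Z_\mu(t)>\varepsilon\}$. Since $|X|^2\le Z_\mu\le\varepsilon$ on $[0,\sigma)$, the predictable process $\xi=\mathbf 1_{(0,\sigma]}X_-$ satisfies $|\xi|\le1$. On the event $\{\sup_{t\le T}Z_\mu(t)>\varepsilon\}$, right-continuity and (13) give

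$$
\varepsilon\le Z_\mu(\sigma)\le4C\|v-u\|_{\mathcal V}+\Big(|M(0)|^2+[M]_T+2\int_0^T(\xi,dM)\Big).
$$

By (11) and Lemma 1, this event has probability at most $\varepsilon$. The claim is proved.

### Step 3. The limit

Apply Step 2 with $T=n$ and $\varepsilon=4^{-n}$, and let $\lambda_n$ be the resulting value of $\lambda$. Choose $\mu_n\uparrow\infty$ with $\mu_n\ge\lambda_n$. The claim applies to both $\mu_n$ and $\mu_{n+1}$ with the same $u$ and $g$. By the triangle inequality, with probability at least $1-2\cdot4^{-n}$, each of

$$
\sup_{t\le n}|y_{\mu_{n+1}}(t)-y_{\mu_n}(t)|,\qquad \Big(\int_0^n|f_{\mu_{n+1}}-f_{\mu_n}|^2\Delta A\,dA\Big)^{1/2},\qquad \mu_n\int_0^n|v-y_{\mu_n}|^2\,dA
$$

is at most $2^{1-n}$. By the Borel–Cantelli lemma, the following hold almost surely on every bounded interval, as $\mu\to\infty$ along $(\mu_n)$:

- **(A)** $y_\mu$ converges uniformly in $H$;
- **(B)** $f_\mu$ converges in $L^2(\Delta A\,dA;H)$;
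- **(C)** $\mu\int|v-y_\mu|^2\,dA\to0$.

Let $\tilde v$ be the limit in (A), and set $\tilde v=0$ on the exceptional null event. Then $\tilde v$ is adapted and càdlàg in $H$. By continuity of the stochastic integral, we may pass to a subsequence so that, almost surely on every bounded interval,

- **(D)** $\int_0^\cdot((y_\mu)_-,dh)\to\int_0^\cdot(\tilde v_-,dh)$ uniformly.

By (4) and (10), almost surely, for all $t$ and all $\mu$ in our sequence,

$$
\begin{aligned}
|y_\mu(t)|^2+\int_0^t|f_\mu|^2\Delta A\,dA
={}&|h(0)|^2+2\int_0^t(f_\mu,v)\,dA-2\mu\int_0^t|v-y_\mu|^2\,dA\\
&+2\int_0^t((y_\mu)_-,dh)+[h]_t.
\end{aligned} \tag{14}
$$

Let $\tilde\Omega$ be an event of probability one on which (A)–(D) and (14) hold, and fix $\omega\in\tilde\Omega$.

*Proof of (i).* By (A), (C) and Fatou's lemma, $\int_0^T|v-\tilde v|^2\,dA=0$ for every $T$.

*Proof of (ii).* We have $(y_\mu(t)-h(t),\varphi)=\int_0^t(f_\mu,\varphi)\,dA$. Let $\mu\to\infty$, using (A) and (9) with $w=\mathbf 1_{(0,t]}\varphi$.

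*Proof of (iii).* Suppose that $\Delta A(t)>0$. By (B), $f_\mu(t)$ converges in $H$. By (9) with $w=\mathbf 1_{\{t\}}\varphi$, we have $(f_\mu(t),\varphi)\to\langle v^*(t),\varphi\rangle$ for every $\varphi\in V$. Hence $v^*(t)\in H$, and the limit in (B) is $v^*$.

Now let $\mu\to\infty$ in (14), for an arbitrary $t$. By (A) and (B), the left-hand side tends to

$$
|\tilde v(t)|^2+\int_0^t|v^*|^2\Delta A\,dA.
$$

On the right-hand side, $\int_0^t(f_\mu,v)\,dA\to\int_0^t\langle v^*,v\rangle\,dA$ by (9) with $w=\mathbf 1_{(0,t]}v$. The next term tends to zero by (C), and the stochastic integral converges by (D). This gives (3) and completes the proof. ∎

## 5. Semimartingales

**Proposition.** *The theorem remains true if $h=h'+D$, where $h'$ is an $H$-valued càdlàg locally square integrable martingale and $D$ is an adapted càdlàg $H$-valued process of locally finite variation with $D(0)=0$.*

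*Proof.* The martingale property of $h$ entered Section 4 only through the product rule (4), the continuity of the stochastic integral, and Lemma 1. The first two hold unchanged for semimartingales, so it remains to check Lemma 1.

Fix $\omega$ and let $\nu$ be the variation measure of $D$. Hilbert spaces have the Radon–Nikodym property, so $dD=\theta\,d\nu$ with $|\theta|\le1$. By dominated convergence, the variation of $D_n=(I-\Pi_n)D$ on $[0,T]$ satisfies

$$
\gamma_n:=\int_0^T|(I-\Pi_n)\theta|\,d\nu\to0.
$$

For $|\xi|\le1$ we have

$$
\Big|\int_0^T(\xi,dD_n)\Big|\le\gamma_n,\qquad [(I-\Pi_n)h]_T\le2[(I-\Pi_n)h']_T+2\gamma_n^2.
$$

Combining these bounds with the proof of Lemma 1 for $h'$ gives Lemma 1 for $h$. ∎

In particular, (2) may contain an additional $H$-valued drift that is only locally integrable in time, the kind of term treated in [3, 5].
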